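# Relaxation of lifted Markov chains at any degree of non-reversibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Markov chains on the lifted path graph for all values of the non-reversibility $\delta$, from the reversible point $\delta=0$ to the maximum $\delta=p/2$. For an arbitrary steady state, we express the Green's matrix through one symmetric tridiagonal matrix and show that it determines the relaxation time up to an explicit error. This yields the full crossover for the V-shape steady state and identifies the periodic steady states that admit a speedup. For the wedge steady state on $M$ sites, the slow eigenvalues are given by the zeros of a Kummer function. The relaxation time is proportional to $M$ for every fixed $\delta>0$ except $\delta=p/6$. There it is asymptotic to $6M/(p\log M)$, and thus shorter than ballistic.

## 1 Introduction

A Markov chain that gives up detailed balance can approach a prescribed steady state much faster than its reversible counterpart. The standard construction is lifting [1, 2]: the particle carries a direction $\sigma=\pm$ and tends to follow it. Robichon, Monthus and Krauth [3] interpolate between the reversible and the fully non-reversible chain on the lifted path graph. Moves along and against $\sigma$ are proposed with probabilities $p/2\pm\delta$, and a Metropolis filter imposes the steady state $\pi$.

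For flat $\pi$, Ref. [3] gives the spectrum for all $\delta$. For other steady states, it gives the Green's matrix and the Kemeny time at $\delta=p/2$. It finds no recursion at intermediate $\delta$, and its relaxation times on the lifted graph come from numerical diagonalization. Here we treat all $\delta$ analytically. As in Ref. [3], the relaxation time is the inverse absolute gap, $\tau_{\rm rel}=1/(1-\max_{\lambda\ne1}|\lambda|)$.

The wedge shows why intermediate values of $\delta$ matter. Let $\pi_i\propto i-\frac12$ on $M$ sites, with no additional resampling. The particle then turns around at a rate proportional to $1/i$. On the scale $M$, it behaves as a wave with damping $1/x$, whose speed is set by $\delta$. We prove that, for fixed $0<p<1$ and $0<\delta\le p/2$, the slow eigenvalues are

$$
\lambda=1-\frac{\delta\, w}{M}+o\Big(\frac1M\Big),\qquad\text{where}\quad \Phi(w):={}_1F_1\Big(\frac32-\frac{p}{4\delta};\,3;\,w\Big)=0. \tag{1}
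$$

At $\delta=p/6$, the function $\Phi$ is constant and has no zeros. With $w_*>0$ the smallest real part of a zero of $\Phi$, our main result is

$$
\tau_{\rm rel}^{\rm wedge}=
\begin{cases}
\dfrac{M}{\delta\,[\,w_*+o(1)\,]} & \text{for } \delta\neq p/6,\\[3mm]
\dfrac{6M}{p\,[\,\log M+O(\log\log M)\,]} & \text{for } \delta=p/6.
\end{cases} \tag{2}
$$

The best fixed non-reversibility is therefore one third of the maximal one. It improves the scaling $\tau_{\rm rel}\sim M$ of Ref. [3] by an unbounded factor, within the same family of chains.

For the V-shape steady state on $2M$ sites we obtain, uniformly in $0\le\delta\le p/2$,

$$
\tau_{\rm rel}^{\rm V}=\frac{M^2}{p}\Big[\log\min\Big(M,\frac{p^2}{4\delta^2}\Big)+O(1)\Big]. \tag{3}
$$

Earlier exact spectra concern flat steady states [1, 4, 5]. Mixing times of the fully non-reversible sampler were studied for V-shaped [6] and for log-concave and unimodal steady states (see Ref. [7]). Recent general methods [8, 9] bound relaxation times of lifted chains up to constant factors, but do not locate eigenvalues.

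The closest precedent for eq. (2) lies in wave theory. Castro and Cox [10] found that a string with a suitable $1/x$ damping has no spectrum. Freitas, Hefti and Siegl [11] solved the whole family of such dampings, including the cases with finitely many eigenvalues. Our continuum equation is a radial variant of theirs, and we solve it in the same way, with Kummer functions. The logarithm in eq. (2) is a lattice effect that is absent from the continuum equation.

In Sec. 2, we compute the Green's matrix and relate it to the gap. Section 3 treats periodic and V-shape steady states, and Sec. 4 the wedge. We conclude in Sec. 5. Appendix A contains the longer estimates. In the symbols $O$, $\lesssim$ and $\asymp$, constants may depend on $p$, on the periodic pattern in Sec. 3.1, and on $\delta$ in Sec. 4 and Appendix A.

## 2 Lifted path graph: Green's matrix and gap for arbitrary $\delta$

### 2.1 Transition matrix, even and odd sectors

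Let $\pi_i>0$ for $i=1,\dots,N$, and let $\Pi_i=\sum_{k\le i}\pi_k$. The edge $(i,i+1)$ carries a conductance $c_i>0$, and $c_0=c_N=0$. The Metropolis filter corresponds to $c_i=\frac p2\min(\pi_i,\pi_{i+1})$. We write $\eta=2\delta/p\in[0,1]$.

From $(i,\sigma)$, the particle

- moves to $(i+1,\sigma)$ with probability $(1+\sigma\eta)c_i/\pi_i$,
- moves to $(i-1,\sigma)$ with probability $(1-\sigma\eta)c_{i-1}/\pi_i$,
- stays with probability $1-\Omega_i$,
- and otherwise switches to $(i,-\sigma)$.

The laziness parameters $\Omega_i\le1$ do not depend on $\eta$. They satisfy $\pi_i\Omega_i\ge2\max(c_{i-1},c_i)$, so that all probabilities are non-negative. The steady state is $\pi_i/2$.

We use the site-to-edge matrices $(Du)_i=u_{i+1}-u_i$ and $(Sv)_i=v_{i+1}+v_i$. We also use $C={\rm diag}(c_i)$, $\hat\pi={\rm diag}(\pi_i)$ and $A={\rm diag}(2\pi_i\Omega_i)$. For $f_{i\sigma}=u_i+\sigma v_i$, the transition matrix $P$ satisfies

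$$
\pi_i[(1-P)f]_{i\sigma}=\sigma (Av)_i-(1+\sigma\eta)c_i\,(Du+\sigma Sv)_i+(1-\sigma\eta)c_{i-1}(Du-\sigma Sv)_{i-1}.
$$

Writing $(1-P)f=\tilde u+\sigma\tilde v$ and separating even and odd parts gives

$$
\hat\pi\tilde u=D^TC(Du+\eta Sv),\qquad \hat\pi\tilde v=Kv-\eta S^TCDu, \tag{4}
$$

with $K=A-S^TCS$. The quadratic form of $K$ is

$$
v^TKv=\sum_i c_i(Dv)_i^2+2\sum_i\pi_i\gamma_iv_i^2,\qquad \gamma_i=\Omega_i-\frac{c_{i-1}+c_i}{\pi_i}. \tag{5}
$$

All $\gamma_i$ are non-negative and $\gamma_1>0$, so $K$ is positive definite.

### 2.2 Green's matrix, mean first-passage time

The Green's matrix $G$ inverts $1-P$ on functions of zero mean and annihilates constants. To compute it, we use the current $j=C(Du+\eta Sv)$ as an unknown.

Let $\Theta_i$ be the edge vector whose component $e$ is $\Pi_e$ for $e<i$ and $\Pi_e-1$ for $e\ge i$. A function of zero mean satisfies $u_i=\Theta_i^TDu$. Because the path has no loops, the first equation in (4) fixes the current:

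$$
j=\sum_k\pi_k\tilde u_k\Theta_k,\qquad\text{that is,}\quad j_e=-\sum_{k\le e}\pi_k\tilde u_k. \tag{6}
$$

Inserting $Du=C^{-1}j-\eta Sv$ into the second equation gives

$$
Hv=\hat\pi\tilde v+\eta S^Tj,\qquad H=K+\eta^2S^TCS. \tag{7}
$$

The matrix $H$ is positive definite and tridiagonal:

$$
H_{ii}=2\pi_i\Omega_i-(1-\eta^2)(c_{i-1}+c_i),\qquad H_{i,i+1}=-(1-\eta^2)c_i .
$$

Equation (7) is thus a scalar three-term recursion, valid for every $\delta$. At $\eta=1$ the matrix $H$ is diagonal, which is the case solved in Ref. [3].

Now take as source the centered indicator of $(k,\sigma')$. Then $j=\frac12\pi_k\Theta_k$ and $\hat\pi\tilde v=\frac12\sigma'\pi_k e_k$, with $e_k$ a unit vector. We obtain

$$
G_{i\sigma,k\sigma'}=\frac{\pi_k}2\Big[\Theta_i^TC^{-1}\Theta_k+(\sigma e_i-\eta S^T\Theta_i)^TH^{-1}(\sigma'e_k+\eta S^T\Theta_k)\Big]. \tag{8}
$$

All mean first-passage times follow from the standard relation $\tau_{i\sigma,k\sigma'}=2(G_{k\sigma',k\sigma'}-G_{i\sigma,k\sigma'})/\pi_k$.

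### 2.3 Kemeny time, resistance matrix

The trace of eq. (8) is the Kemeny time,

$$
\tau^*={\rm Tr}(RY)+{\rm Tr}(\hat\pi H^{-1}),\qquad R=C^{-1}-\eta^2SH^{-1}S^T. \tag{9}
$$

Here $Y=\sum_i\pi_i\Theta_i\Theta_i^T$ has elements $Y_{ee'}=\Pi_e(1-\Pi_{e'})$ for $e\le e'$.

The Woodbury identity gives $R^{-1}=C+\eta^2CSK^{-1}S^TC$. Hence $R$, $H^{-1}$ and $\tau^*$ decrease with $\eta$, in agreement with general results on hitting times [12]. Moreover, $R^{-1}$ is affine in $\eta^2$, so that $R^{-1}=(1-\eta^2)C+\eta^2R_1^{-1}$, where $R_1$ is the value at $\eta=1$. The reversible and the fully non-reversible networks therefore conduct in parallel. For $0<\eta<1$, this means

$$
j^TRj=\min_{j'+j''=j}\Big[\frac{j'^TC^{-1}j'}{1-\eta^2}+\frac{j''^TR_1j''}{\eta^2}\Big]. \tag{10}
$$

The off-diagonal elements of $SA^{-1}S^T$ and $DA^{-1}D^T$ are opposite, so

$$
R_1={\rm diag}(\rho_i)+DA^{-1}D^T,\qquad \rho_i=\frac1{c_i}-\frac1{\pi_i\Omega_i}-\frac1{\pi_{i+1}\Omega_{i+1}}\ge0. \tag{11}
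$$

In particular,

$$
\tau^*\big|_{\eta=1}=\sum_{i<N}\rho_i\,\Pi_i(1-\Pi_i)+\sum_{i\le N}\frac{2-\pi_i}{2\Omega_i}. \tag{12}
$$

For the wedge, this equals $(\frac43M-\frac12-\frac1{3M})/p$, as found in Ref. [3].

### 2.4 Relation between Green's matrix and relaxation time

We use the scalar product weighted with $\pi$. Let $T$ be the largest eigenvalue of the even block of $G$, and $\kappa$ the smallest eigenvalue of $\hat\pi^{-1}K$:

$$
T=\max_{\tilde u}\;j^TRj,\qquad \kappa=\min_{\|v\|=1}v^TKv.
$$

The maximum is over $\tilde u$ of zero mean and unit norm, with $j$ given by eq. (6). By the Cauchy–Schwarz inequality, $j_e^2\le\Pi_e(1-\Pi_e)\le\frac14$. As a function of $\eta$, $T$ is non-increasing, and Sec. 2.3 gives

$$
T(\eta)\le T(1)/\eta^2\le\tau^*|_{\eta=1}/\eta^2. \tag{13}
$$

We now show that, for every steady state and every $\delta$, all eigenvalues $z\ne0$ of $1-P$ satisfy

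$$
{\rm Re}\,z\ge\min(1/T,\ \kappa/2). \tag{14}
$$

If $\Omega_{\max}=\max_i\Omega_i<1$, we show furthermore that

$$
|\tau_{\rm rel}-T|\le\frac4{(1-\Omega_{\max})\,\kappa}. \tag{15}
$$

The arguments are standard for block operator matrices [13]. Set $\mathcal L=\hat\pi^{-1}D^TCD$, $\mathcal K=\hat\pi^{-1}K$ and $\mathcal B=\hat\pi^{-1}S^TCD$. By eq. (4), an eigenvector obeys

$$
\mathcal Lu+\eta\mathcal B^*v=zu,\qquad \mathcal Kv-\eta\mathcal Bu=zv,
$$

and $u$ has zero mean. Taking scalar products with $u$ and $v$ gives

$$
\langle u,\mathcal Lu\rangle+\langle v,\mathcal Kv\rangle=z\|u\|^2+\bar z\|v\|^2 .
$$

If $z$ is not real, then $\|u\|=\|v\|$, and hence ${\rm Re}\,z\ge\kappa/2$.

A real $z\in(0,\kappa)$ is an eigenvalue exactly when

$$
F(z)=\mathcal L+\eta^2\mathcal B^*(\mathcal K-z)^{-1}\mathcal B-z
$$

is singular on functions of zero mean. The inverse of $F(0)$ is the even block of $G$. We also have $F(0)\le F(z)+z\le F(0)/(1-z/\kappa)$. The smallest eigenvalue $\varphi(z)$ of $F(z)$ thus satisfies

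$$
\frac1T-z\le\varphi(z)\le\frac1{T(1-z/\kappa)}-z .
$$

The left inequality completes the proof of eq. (14).

If $\kappa T\ge4$, the right inequality gives $\varphi(2/T)\le0$. There is then an eigenvalue $z_1\le2/T\le\kappa/2$, and it satisfies $1/z_1\ge T(1-z_1/\kappa)\ge T-2/\kappa$. Since $\kappa/2\le\Omega_{\max}<1$, we get $\tau_{\rm rel}\ge T-2/\kappa$. If $\kappa T<4$, the lower bound in eq. (15) is trivial.

For the upper bound, Gershgorin's theorem gives $|z|^2\le2\Omega_{\max}{\rm Re}\,z$, so that

$$
1-|1-z|\ge(1-\Omega_{\max})\,{\rm Re}\,z. \tag{16}
$$

We apply this to the eigenvalues with ${\rm Re}\,z\ge\kappa/2$. The others are real and lie in $[1/T,1)$. Therefore $\tau_{\rm rel}\le\max\{T,\,2/[(1-\Omega_{\max})\kappa]\}$, which proves eq. (15).

## 3 Periodic and V-shape steady states on the lifted path graph

From here on, we use the Metropolis conductances with fixed $0<p<1$.

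### 3.1 Relaxation time, periodic steady states

Let $\pi$ repeat a fixed positive pattern. Reference [3] expects the speedup of the square wave to be lost for periods of three or more. The exact criterion is whether $\min(\pi_i,\pi_{i+1})$ is constant.

Suppose that it is not constant, and take any admissible $\Omega_i$ bounded away from one. Each period contains a site with $c_{i-1}\ne c_i$. At that site, $\pi_i\gamma_i\ge|c_i-c_{i-1}|\gtrsim1/N$. Every site lies within a bounded distance of such a site, so eq. (5) gives $\kappa\gtrsim1$.

The weaker of the two adjacent edges has $\rho\ge\frac12|1/c_i-1/c_{i-1}|\gtrsim N$. For $\tilde u$ a centered step at $N/2$, the current is of order one on the middle half of the path. Hence $T\ge\sum_e\rho_ej_e^2\gtrsim N^2$. Conversely, $T\le{\rm Tr}(C^{-1}Y)\lesssim N^2$. By eq. (15), $\tau_{\rm rel}\asymp N^2$ for all $\delta$.

Suppose now that $c_i=c$ is constant, and choose $\Omega_i=2c/\pi_i+1/N$. Then $\kappa\ge2/N$ and $\rho_i=O(1)$. Equations (12), (13) and (15) give $\tau_{\rm rel}=O(N/\eta^2)$. This case includes the square wave, but also patterns of larger period, such as $(1,1,2)$.

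### 3.2 Relaxation time, V-shape steady state

Here $N=2M$, $\pi_i=|i-M-\frac12|/M^2$ and $\Omega_i=p$. We have $2\gamma_i\ge p/M$ except at the two central sites. There we use $v_M^2\le2v_{M-1}^2+2(v_M-v_{M-1})^2$ and its mirror image. Equation (5) then gives $\kappa\ge p/(M+4)$, so that $\tau_{\rm rel}=T+O(M)$.

We label edges by their distance $n$ from the central edge, which has $c=p/(4M^2)$. For $1\le n<M$,

$$
c=\frac{p\,(n-\frac12)}{2M^2},\qquad \rho=\frac{M^2}{p\,(n^2-\frac14)}.
$$

Let $n_0=\min(M,\lceil\eta^{-2}\rceil)$.

For a lower bound, take $\tilde u=\pm1$ on the two halves, so that $|j|=\frac12(1-n^2/M^2)$. By eqs. (10) and (11), each non-central edge contributes at least $j^2/(c+\eta^2/\rho)$. Thus

$$
T\ge\frac{M^2}p\sum_{n=1}^{M-1}\frac{(1-n^2/M^2)^2}{n(1+2\eta^2n)}
\ge\frac{M^2}p\sum_{n<n_0}\Big(\frac1n-\frac{2n}{M^2}-2\eta^2\Big)\ge\frac{M^2}p(\log n_0-3).
$$

The term $n=1$ of the first sum also shows that $T\gtrsim M^2$ for all $\eta$.

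For the upper bound, monotonicity allows us to assume $\eta^2\le\frac12$. In eq. (10), let $j'$ be the part of $j$ on the edges $n<n_0$. Since $j_e^2\le\frac14$,

$$
\frac{j'^TC^{-1}j'}{1-\eta^2}\le(1+2\eta^2)\frac{M^2}{p}\Big(1+\sum_{1\le n<n_0}\frac1{n-\frac12}\Big)=\frac{M^2}p\,[\log n_0+O(1)].
$$

If $n_0=M$, then $j''=0$. Otherwise, the $\rho$ term of eq. (11) telescopes to $O(M^2/n_0)$. In the second term of eq. (11), the two sites at the cuts contribute $O(M^2/n_0)$. The sites beyond them contribute $\sum\pi_i\tilde u_i^2/(2p)\le1/(2p)$. Hence $j''^TR_1j''/\eta^2=O(M^2)$, and eq. (3) follows.

The factor $\log M$ of the reversible chain is thus replaced by $\log\eta^{-2}$ once $\delta$ exceeds the order $M^{-1/2}$.

## 4 Wedge steady state on the lifted path graph

For the wedge, with $\Omega_i=p$ and fixed $\eta>0$, the error in eq. (15) is as large as $T$ itself. We therefore analyze the eigenvectors directly.

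### 4.1 Transition matrix, large-$M$ equations

We number the sites from the tip, so that $\pi_i\propto x_i=i-\frac12$, and write $P=1-p+pQ$. Let

$$
a=\frac{1+\eta}2,\qquad b=\frac{1-\eta}2,\qquad \beta=\frac b\eta,\qquad \alpha=\frac a\eta=\beta+1 .
$$

With $\nu_1=1$ and $\nu_i=1/x_i$ for $i\ge2$, consider for $i=1,\dots,M$ the equations

$$
\begin{aligned}
\mu f_i^+&=af_{i+1}^++bf_{i-1}^++b\nu_i(f_i^--f_{i-1}^+),\\
\mu f_i^-&=bf_{i+1}^-+af_{i-1}^-+a\nu_i(f_i^+-f_{i-1}^-),
\end{aligned}
\qquad f_{M+1}^\pm=f_M^\mp\pm d. \tag{17}
$$

The values $f_0^\pm$ drop out. For $d=0$, this is the eigenvalue problem $Qf=\mu f$. For $d\ne0$, there is a source at site $M$.

We set $\mu=1-z$, so that $\lambda=1-pz$. Here $\kappa\ge p/M$ and $T\le4M/(3p\eta^2)$. By eqs. (14) and (16), all eigenvalues with $z\ne0$ satisfy

$$
{\rm Re}\,z\gtrsim1/M,\qquad |z|^2\le2\,{\rm Re}\,z,\qquad 1-|\lambda|\ge p(1-p)\,{\rm Re}\,z. \tag{18}
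$$

For small $z$, define $k=z/\eta+O(z^2)$ by $\mu=a\xi+b/\xi$, with $\xi=e^{-k}$. We write

$$
r={\rm Re}\,k,\qquad w=2kM,\qquad \vartheta(x)=|k|+1/x .
$$

Normalize a solution of eq. (17) by $\max_{i\le M}|f_i^\pm|=1$. Appendix A.1 constructs bounded functions $y_\pm$ on $[1,M]$, with $f_i^\pm=y_\pm(i)+O(\vartheta(i))$, such that

$$
y_+'=-ky_++\frac\beta x(y_+-y_-)+O\Big(\frac\vartheta x\Big),\qquad
y_-'=ky_-+\frac\alpha x(y_+-y_-)+O\Big(\frac\vartheta x\Big), \tag{19}
$$

$$
d=y_+(M)-y_-(M)+O(\vartheta(M)). \tag{20}
$$

Appendix A.2 shows that the solution cannot be too small at the boundary. If $z=o(1)$ and ${\rm Re}\,z\le\Lambda/M$ with $1\le\Lambda\lesssim\log M$, then

$$
1\lesssim\Lambda^{2\alpha+1}e^{|r|M}\big[\,\|y(M)\|+\vartheta(M)\,\big],\qquad \|y\|=\max|y_\pm|. \tag{21}
$$

To establish the existence of eigenvalues, we use a winding criterion. If a closed disc in the $w$ plane contains no eigenvalue, then eq. (17) is uniquely solvable there for given $d$, and $f_M^+/d$ is analytic. By the argument principle, *the disc therefore contains an eigenvalue whenever $d/f_M^+$ has positive winding number along its boundary.*

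### 4.2 Slow eigenvalues, relaxation time for $\delta\ne p/6$

Without the error terms, $v=(y_+-y_-)/2$ satisfies

$$
v''+\frac{v'}x-\frac v{x^2}-k^2v+\frac{k}{\eta x}\,v=0 .
$$

The substitution $v=xe^{-kx}\Phi(2kx)$ turns this into Kummer's equation with parameters $(1-\beta,3)$, which are those of eq. (1). The solution of eq. (19) without errors that is regular at $x=0$ is

$$
g_+=e^{-kx}\,{}_1F_1(-\beta;2;2kx),\qquad g_-=e^{-kx}\,{}_1F_1(1-\beta;2;2kx),
$$

with $g_--g_+=kx\,e^{-kx}\Phi(2kx)$.

We need the large-argument form of Kummer's function [14, eq. 13.7.2]. In a vertical strip, ${}_1F_1(m;n;s)/\Gamma(n)$ is the sum of $(-s)^{-m}/\Gamma(n-m)$ and $e^ss^{m-n}/\Gamma(m)$, each with relative error $O(1/s)$. For bounded ${\rm Re}\,w$, this gives $\|g\|\lesssim(1+|w|)^\beta$ on $[0,M]$. It also gives $|w\Phi(w)|\asymp|w|^\beta$ for large $|w|$.

The system (19) has trace $-1/x$. The Wronskian

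$$
W(x)=x\,(g_+y_--g_-y_+)
$$

therefore satisfies $W'=O(\vartheta\|g\|)$, with $W(1)=O(1)$. For bounded ${\rm Re}\,w$, we obtain

$$
|W(M)|/M\lesssim(1+|w|)^\beta\,\big(|k|+M^{-1}\log M\big). \tag{22}
$$

Consider first a sequence of eigenvalues with $0<{\rm Re}\,z\le\Lambda/M$, for fixed $\Lambda$. By eq. (18), $k=O(M^{-1/2})$, ${\rm Re}\,w$ is bounded, and $|w|\gtrsim1$. By eqs. (20) and (21), $y_-(M)=y_+(M)+o(1)$ and $|y_+(M)|\gtrsim1$. Equation (22) then gives

$$
|w\Phi(w)|=o\big((1+|w|)^\beta\big).
$$

Hence $w$ stays bounded, and all its limit points are zeros of $\Phi$.

Conversely, take a zero of $\Phi$. There $g_+(M)=g_-(M)\ne0$, because $g$ is a non-trivial solution of a linear system. Choose a small disc around the zero on which $g_+(M)\ne0$ and $\Phi$ has no other zero. On its boundary, eqs. (20) to (22) give

$$
\frac d{f_M^+}=1-\frac{g_-(M)}{g_+(M)}+o(1)=-\frac{w\,e^{-w/2}\,\Phi(w)}{2g_+(M)}+o(1).
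$$

The winding number is positive, so the disc contains an eigenvalue for large $M$. This proves eq. (1).

The entire function $\Phi$ has order at most one. If it has no zeros, it must equal $e^{{\rm const}\cdot w}$. Comparing the first two Taylor coefficients forces $1-\beta\in\{0,3\}$, and hence $\eta=1/3$. For all other $\eta$, zeros exist. Their real parts are positive by eq. (18), and each vertical strip contains finitely many of them, so $w_*>0$ is attained. As $\Lambda$ is arbitrary, the last inequality in eq. (18) shows that no other eigenvalue affects the gap. This proves the first line of eq. (2).

For example, at $\delta=p/2$ the zeros are the non-zero roots of $e^w=1+w$. At $\delta=p/10$ we have $\Phi=1-w/3$, so that $\tau_{\rm rel}\simeq10M/(3p)$.

### 4.3 Relaxation time for $\delta=p/6$

Now $a=\frac23$, $b=\frac13$, $\beta=1$ and $\alpha=2$, and

$$
g_+=(1-kx)e^{-kx},\qquad g_-=e^{-kx}.
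$$

The bound (22) is no longer precise enough. Appendix A.3 derives from an exact lattice identity that, for $r\ge0$ and integer $n\le M$,

$$
\frac{W(n)}3=-\sum_{i=2}^n\xi^iV_if_i^-+O\big((1+|k|n)^2e^{-rn}+|k|\big), \tag{23}
$$

where $V_i=B\,(1/\xi-\frac43Bx_i)$ and $B=\sinh k$.

**Lower bound on the gap.** By eq. (18), we need only consider eigenvalues with ${\rm Re}\,z\le\Lambda/M$, where $\Lambda=\log M/(1-p)$. For these, $1/M\lesssim|k|\lesssim(M^{-1}\log M)^{1/2}$.

They also have $r\ge0$. Indeed, eq. (4) shows that $Q=aQ_1+bQ_1^*$, where $Q_1$ is the matrix at $\eta=1$, a contraction in the weighted norm. Thus $\mu$ lies in the filled ellipse $\{a\omega+b\bar\omega:|\omega|\le1\}$. For $|\xi|>1$, the point $a\xi+b/\xi$ lies outside this ellipse.

Suppose that $e^{2rM}\le M/\log^{12}M$. Equations (20) and (21) then give

$$
|y_+(M)|\gtrsim e^{-rM}/\log^5M\gg|k|,
$$

and therefore

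$$
|W(M)|=|k|M^2e^{-rM}\big[\,|y_+(M)|+O(|k|)\,\big]\gtrsim|k|M^2e^{-2rM}/\log^5M. \tag{24}
$$

For the same reason, the error term of eq. (23) at $n=M$ is negligible against $W(M)$.

To bound the sum in eq. (23), note that eq. (19) implies

$$
\big(x^2e^{-kx}y_-+xe^{-kx}y_+/k\big)'=O\big(1/|k|+|k|x\big).
$$

Integrating from $x=1$ gives $|\xi^if_i^-|\lesssim\min\{1,\ 1/(|k|i)+|k|\}$. Since $|V_i|\lesssim|k|+|k|^2i$, we find

$$
\sum_{i\le M}|\xi^iV_if_i^-|\lesssim|k|M\,(1+|k|^2M)\lesssim|k|M\log M .
$$

With eqs. (23) and (24), this yields $e^{2rM}\gtrsim M/\log^6M$, contradicting our assumption. Hence $2rM\ge\log M-12\log\log M$ for large $M$, and

$$
1-|\lambda|\ge p\,(1-ae^{-r}-be^{r})=\frac{pr}3+O(r^2)\ge\frac p{6M}\,[\log M-O(\log\log M)].
$$

**Upper bound on the gap.** Let $w_0=\log(\frac12M\log^2M)+{\rm i}\pi$. Appendix A.4 shows that, on the circle $|w-w_0|=1$,

$$
d/f_M^+=1-e^{w-w_0}+o(1). \tag{25}
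$$

The winding number is one, so there is an eigenvalue with $|w-w_0|\le1$. It satisfies

$$
1-|\lambda|=\frac p{6M}\,[\log M+2\log\log M+O(1)].
$$

This completes the proof of eq. (2).

## 5 Conclusions, outlook

On the lifted path graph, a single tridiagonal matrix gives the Green's matrix, the mean first-passage times and the Kemeny time at every non-reversibility. When the direction relaxes faster than the position, it also gives the relaxation time. This covers the whole crossover for the V-shape and decides which periodic steady states can be accelerated.

For the wedge, the Kemeny time decreases all the way to $\delta=p/2$, while the asymptotically best relaxation time is reached at $\delta=p/6$. The gain concerns the asymptotic decay rate. The mixing time remains at least of order $M$, because the particle has to cross the system.

We have not determined the $O(1)$ term in eq. (3), nor the crossover between the two lines of eq. (2) when $\delta$ approaches $p/6$ as $M$ grows.

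## A Mathematical complements

### A.1 From the lattice equations to eq. (19)

Let $\nabla_i^\pm=f_{i+1}^\pm-f_i^\pm$, with $f_0^\pm=f_1^\pm$. Equation (17) gives

$$
|\nabla_i^+|\le\tfrac ba|\nabla_{i-1}^+|+O(\vartheta(i)),\qquad |\nabla_{i-1}^-|\le\tfrac ba|\nabla_i^-|+O(\vartheta(i)).
$$

We iterate the first inequality upwards from $\nabla_0^+=0$. We then iterate the second downwards from $\nabla_M^-=-\nabla_M^+$. Since $b<a$, this gives $\nabla_i^\pm=O(\vartheta(i))$.

With $\zeta=b/(a\xi)$, define

$$
y_+(i)=\frac{f_i^+-\zeta f_{i-1}^+}{1-\zeta},\qquad y_-(i)=\frac{f_i^--\zeta f_{i+1}^-}{1-\zeta}.
$$

Then $y_\pm(i)=f_i^\pm+O(\vartheta(i))$, and eq. (20) follows from $d=f_M^+-f_M^-+\nabla_M^+$.

Because $a(\xi+\zeta)=\mu$ and $a\xi\zeta=b$, eq. (17) factorizes exactly:

$$
\begin{aligned}
a(1-\zeta)\,[y_+(i+1)-\xi y_+(i)]&=b\nu_i(f_{i-1}^+-f_i^-),\\
a(1-\zeta)\,[y_-(i-1)-\xi y_-(i)]&=a\nu_i(f_{i-1}^--f_i^+).
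\end{aligned}
$$

Here $a(1-\zeta)=\eta+O(k)$ and $\nu_i=1/i+O(1/i^2)$. Interpolating $e^{kx}y_+$ and $e^{-kx}y_-$ linearly between integers gives eq. (19).

### A.2 Boundary estimate

Let $\phi_{i\sigma}=(1+\sigma\eta)x_i$. For $2\le i<M$, the drift $Q\phi-\phi$ equals $2\eta^2+2ab/x_i$ in both copies. For $i=1$, it equals $\eta^2+(1+\sigma\eta)/2$. The drift is thus at least $\eta^2$.

For $L\le M$, the function $h=2-\phi/(2L)$ lies in $[1,2]$ on the sites $i\le L$. For $i<L$, it satisfies $Qh\le[1-\eta^2/(4L)]\,h$. On these sites we also have $(1-{\rm Re}\,z)|f|\le Q|f|$. If $L\,{\rm Re}\,z<\eta^2/4$, the maximum of $|f|/h$ over $i\le L$ must therefore be attained at $i=L$. It follows that

$$
\max_{L\le i\le M}|f_i^\pm|\ge\tfrac12. \tag{26}
$$

Take $L=\lfloor\eta^2M/(5\Lambda)\rfloor$. In eq. (19), the norm $\|y\|$ changes at a relative rate of at most $|r|+2\alpha/x$, apart from the error terms. Gronwall's inequality, applied backwards from $M$, gives for $x\ge L$

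$$
\|y(x)\|\lesssim e^{|r|M}(M/L)^{2\alpha}\Big[\|y(M)\|+\int_L^M\frac{\vartheta(t)}t\,dt\Big].
$$

The integral is $O(\Lambda\vartheta(M))$. Together with eq. (26), this proves eq. (21).

### A.3 Lattice Wronskian at $\delta=p/6$

Define $\hat g_i^-=\xi^i$ and $\hat g_i^+=\xi^i(1/\xi-Bx_i)$. For $i\ge2$, this pair solves the second equation in (17) exactly. In the first equation, the left side minus the right side, multiplied by $x_i$, is

$$
\xi^i\big[x_iB(a\xi-2b/\xi)+b(\xi^{-2}-1+B/\xi)\big]=\xi^iV_i .
$$

At $i=1$ both defects are $O(k)$, because $\hat g=1+O(k)$ there and constants solve eq. (17) at $\mu=1$.

Set

$$
\hat W_i=x_i\big[a(\hat g_{i+1}^+f_i^--\hat g_i^-f_{i+1}^+)+b(\hat g_{i+1}^-f_i^+-\hat g_i^+f_{i+1}^-)\big].
$$

Multiply the equations for $\hat g^\pm$ by $x_if_i^\mp$ and those for $f^\pm$ by $x_i\hat g_i^\mp$, and subtract. The switching terms cancel, which leaves

$$
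\hat W_1=O(k),\qquad \hat W_i-\hat W_{i-1}=-\xi^iV_if_i^-\quad\text{for } i\ge2 .
$$

Both $\hat g_n^\pm$ and $\hat g_{n+1}^\pm$ equal $g_\pm(n)+O\big(|k|(1+|k|n)e^{-rn}\big)$. Both $f_n^\pm$ and $f_{n+1}^\pm$ equal $y_\pm(n)+O(\vartheta(n))$. As $a-b=\frac13$, we get

$$
\hat W_n=W(n)/3+O\big((1+|k|n)^2e^{-rn}\big),
$$

which proves eq. (23).

### A.4 Characteristic equation at $\delta=p/6$

All estimates in this subsection are uniform on the circle $|w-w_0|=1$. There we have

$$
r\simeq|k|\simeq\frac{\log M}{2M},\qquad e^{2rM}\asymp M\log^2M,\qquad |g_+(M)|\asymp M^{-1/2}.
$$

Since $\sum_i|\xi^iV_i|=O(1)$, eq. (23) gives $W=O(1)$ at the integers. As $W'=O(1)$, this holds on all of $[1,M]$. From eq. (19),

$$
\Big(\frac{y_-}{g_-}\Big)'=-\frac{2W}{x^2g_-^2}+O\Big(\frac\vartheta{x|g_-|}\Big),\qquad
\Big(\frac{y_+}{g_+}\Big)'=-\frac{W}{x^2g_+^2}+O\Big(\frac\vartheta{x|g_+|}\Big).
$$

By the first equation, $y_-/g_-$ varies by $O(M^{-1/5})$ on $[M^{1/2},M/2]$. Call its bounded value at the left end $A_0$. At $x=M/2$, the two ratios differ by $W/(xg_+g_-)=o(1)$. By the second equation, the variation of $y_+/g_+$ on $[M/2,M]$ is

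$$
O\Big(\frac{e^{2rM}}{rM^2|w|^2}+\frac{e^{rM}}{M}\Big)=O\Big(\frac1{\log M}\Big).
$$

Hence $y_+=[A_0+o(1)]\,g_+$ on $[M/2,M]$.

On each of the two intervals, we recover the other component of $y$ from $W=O(1)$. This gives $\|y\|\lesssim|A_0|+o(1)$ on $[M^{1/2},M]$. Equation (26), with $L=\lceil M^{1/2}\rceil$, then shows that $|A_0|\gtrsim1$.

In the sum of eq. (23), the terms with $i<M^{1/2}$ or $i>M/2$ contribute $o(1)$. Therefore

$$
\frac{W(M)}3=-A_0\int_0^\infty k\Big(1-\frac43kx\Big)e^{-2kx}dx+o(1)=-\frac{A_0}6+o(1).
$$

Finally, $|y_+(M)|\asymp M^{-1/2}\gg\vartheta(M)$ and $g_-(M)/g_+(M)=o(1)$. With all functions evaluated at $M$, eq. (20) gives

$$
\frac d{f_M^+}=1-\frac{g_-}{g_+}-\frac{W}{Mg_+y_+}+o(1)=1+\frac1{2Mg_+^2}+o(1)=1+\frac{2e^w}{Mw^2}+o(1).
$$

Since $e^{w_0}=-\frac12M\log^2M$, this is eq. (25).
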